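\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathbf m}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\begin{document}
\title{Multiplets, a substitute for the half-spin representations,\\ and subgroups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a reductive subalgebra, of any rank, of a complex semisimple Lie algebra $F$. We define a nonzero virtual representation $\Theta$ of $B$ whose product with every irreducible representation $V_\lambda$ of $F$ is an explicit multiplet of at most $\m$ members. In equal rank this is the formula of Gross, Kostant, Ramond and Sternberg. We show that the multiples of $\Theta$ are the only virtual representations giving multiplets of bounded size, and that $\m$ cannot be lowered. We also show that one first order operator has the multiplet as its kernel and cokernel for all $\lambda$ off finitely many hyperplanes. If $B$ contains a regular semisimple element of $F$, the same holds for every $\lambda$, once equal members of opposite sign are cancelled. In equal rank we prove a converse: the multiplets are the shortest multiples of the difference of the half-spin representations.
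\end{abstract}

Gross, Kostant, Ramond and Sternberg \cite{GKRS} accounted for certain triples of representations of Spin(9), in which one dimension is the sum of the other two, by tensoring the representations of $F_4$ with a difference $S^+-S^-$ of half-spin representations. Their formula applies to any subalgebra of full rank. When the rank drops it says nothing, because the half-spin representations either do not exist or become isomorphic. Such triples occur nevertheless. Take $so(3)\subset sl(3)$, write $[k]$ for the irreducible $so(3)$-module of dimension $k$, and let $V$ be the $sl(3)$-module with Dynkin labels $(a-1,b-1)$. Then
\begin{equation}\label{triple}
V\otimes\bigl([4]-2\,[2]\bigr)=[2a+2b]-[2a]-[2b].
\end{equation}
In this note we find the formula of this kind for every pair, show that it is the best possible, and realize it by an operator.

Let $F$ be a complex semisimple Lie algebra and $B\subset F$ the Lie algebra of a connected reductive algebraic subgroup. Fix compatible compact real forms. All modules are finite dimensional and unitary for these forms. Choose Cartan subalgebras $T\subset B$ and $H\subset F$, defined over the compact forms, with $T\subset H$. A bar denotes restriction from $H$ to $T$. Let $\Lambda$ be the group of real integral weights of $B$. We identify the ring $R(B)$ of virtual representations with the $W(B)$-invariants in $\Z[\Lambda]$. For $X\in R(B)$, let $\ell(X)$ be the number of distinct irreducibles occurring in $X$ with nonzero coefficient.

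Let $L$ be the centralizer of $T$ in $F$. Choose $\xi_0\in T$ on which the roots of $F$ are real, and vanish only if they are roots of $L$. Order the roots of $F$ and of $B$ so that those positive on $\xi_0$ are positive, and let $\rho_F,\rho_B$ be the half sums of positive roots. Let $P$ be the orthogonal complement of $B$ in $F$. Write $\fu$, $\fn$ and $P^+$ for the sums of the positive eigenspaces of $\xi_0$ in $F$, $B$ and $P$. Thus $L+\fu$ is parabolic and $\fu=\fn\oplus P^+$. Put $n=\dim P^+$.

For a root $\beta$ of $B$, let $n_\beta$ be the number of weights of $P$, counted with multiplicity, that are positive multiples of $\beta$. The set
$$\Psi=\{\beta:\ n_\beta \hbox{ is odd}\}$$
is stable under $W(B)$, so it is a root system. Let $W(\Psi)$ be its Weyl group and $\rho_\Psi$ the half sum of its positive roots $\Psi^+$. With $\psi$ running over the weights of $P^+$ with multiplicity, put
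$$\Delta=\prod_{\psi}\bigl(e^{\psi/2}-e^{-\psi/2}\bigr),\qquad
A_\Psi=\prod_{\beta\in\Psi^+}\bigl(e^{\beta/2}-e^{-\beta/2}\bigr),\qquad
\Theta=\Delta A_\Psi ,$$
and
$$\m=\frac{|W(F)|\,|W(\Psi)|}{|W(L)|\,|W(B)|}.$$

Let $W^L$ consist of the $w\in W(F)$ that carry the positive chamber of $F$ into that of $L$. For $w\in W^L$ and a dominant weight $\lambda$ of $F$, let $d_w(\lambda)$ be the dimension of the irreducible $L$-module of highest weight $w(\lambda+\rho_F)-\rho_F$. For a pair $c=(w,v)\in W^L\times W(\Psi)$ set
$$c\bullet\lambda=\overline{w(\lambda+\rho_F)}+v\rho_\Psi-\rho_B,\qquad
\sgn(c)=\sgn(w)\sgn(v),\qquad d_c(\lambda)=d_w(\lambda).$$
Let $C_\lambda$ be the set of pairs for which $c\bullet\lambda$ is dominant. Call $\lambda$ {\it general} if the weights $c\bullet\lambda+\rho_B$, for all pairs $c$, are distinct and regular for $B$. We write $V_\lambda$ and $U_\mu$ for the irreducible modules of $F$ and $B$ with the indicated highest weights.

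\stmt{Theorem 1.}{$\Theta$ is a nonzero element of $R(B)$, and for every dominant $\lambda$
\begin{equation}\label{main}
V_\lambda\otimes\Theta=\sum_{c\in C_\lambda}\sgn(c)\,d_c(\lambda)\,U_{c\bullet\lambda}.
\end{equation}
The set $C_\lambda$ has at most $\m$ elements, and exactly $\m$ if $\lambda$ is general. The weights that are not general lie on finitely many hyperplanes.}

If the ranks are equal, then $L=H$, $\Psi$ is empty, $\Theta=S^+-S^-$, every $\lambda$ is general, and (\ref{main}) is the formula of \cite{GKRS}. The next result says that there is no better formula, whatever the rank.

\stmt{Theorem 2.}{Let $X\in R(B)$. The numbers $\ell(V_\lambda\otimes X)$ are bounded if and only if $X\in\Theta\,R(B)$. If $X\ne0$, their supremum is at least $\m$.}

Let $\cM_\lambda^+$ and $\cM_\lambda^-$ be the direct sums of the terms of (\ref{main}) with $\sgn(c)=1$ and $\sgn(c)=-1$, each taken $d_c(\lambda)$ times. Let $\{x_i\}$ be a basis of $F$.

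\stmt{Theorem 3.}{There are $B$-modules $\Sigma^\pm$ with $\Sigma^+-\Sigma^-=\Theta$, and a $B$-invariant operator
$$D=\sum_i x_i\otimes\gamma_i+1\otimes\gamma_0,\qquad \gamma_i,\gamma_0\in\Hom(\Sigma^+,\Sigma^-),$$
all independent of $\lambda$, with the following properties.

(a) For every $\lambda$, the kernel and cokernel of $D:V_\lambda\otimes\Sigma^+\to V_\lambda\otimes\Sigma^-$ are obtained from $\cM^+_\lambda$ and $\cM^-_\lambda$ by deleting a common summand. For general $\lambda$ they are therefore $\cM^+_\lambda$ and $\cM^-_\lambda$.

(b) If $L=H$, then for every $\lambda$ the kernel and cokernel have no common constituent. They are thus the positive and negative parts of $V_\lambda\otimes\Theta$.}

The condition $L=H$ says that $B$ contains a regular semisimple element of $F$. It holds for all symmetric pairs, for the diagonal embeddings that describe tensor products, and for every $B$ containing a principal $sl(2)$. We do not know whether (b) holds without it; only those $\lambda$ for which terms of (\ref{main}) cancel are in question. Our $D$ is obtained by a genericity argument, and we have no closed expression for it.

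In equal rank the multiplets can be recognized simply by counting.

\stmt{Proposition.}{Suppose that $B$ and $F$ have the same rank, and let $0\neq Y\in R(B)$. Then $\ell\bigl(Y\otimes(S^+-S^-)\bigr)\ge\m$. Equality holds if and only if $Y$ is an integer multiple of some $V_\lambda$ tensored with a one-dimensional $B$-module.}

In equal rank, Kostant \cite{K99} identified the multiplet with the kernel of his cubic Dirac operator (see also Goette \cite{Go}), and this is the model for Theorem 3. The extensions to loop groups \cite{La} and to equivariant K-theory \cite{LS} keep the hypothesis on the rank. In unequal rank the kernel of the cubic operator was found by Huang, Kang and Pand\v zi\'c \cite{HKP} for symmetric pairs and by Mehdi and Zierau \cite{MZ} in general. It vanishes unless a Weyl conjugate of $\lambda+\rho_F$ is zero on the orthogonal complement of $T$ in $H$, so it vanishes for most $\lambda$. The twisted index of Barbasch, Pand\v zi\'c and Trapa \cite{BPT} concerns symmetric pairs and modules stable under the involution.

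Identity (\ref{numerator}) below is well known. It underlies Kostant's branching formula, for which see Vogan \cite{Vo}, and it is Lemma 1 of Lyakhovsky and Nazarov \cite{LN}, who use $\Delta$ to compute branching coefficients recursively. In general $\Delta$ is not a virtual character. Once the correcting factor $A_\Psi$ is supplied, Theorem 1 is a short step from that identity. We have not found Theorem 2, Theorem 3 or the Proposition in the literature.

The function $\Theta$ vanishes to order $n+|\Psi^+|$ at the origin of $T$. Hence (\ref{main}) gives
$$\sum_{c\in C_\lambda}\sgn(c)\,d_c(\lambda)\operatorname{tr}\bigl(x^j\,|\,U_{c\bullet\lambda}\bigr)=0
\qquad(x\in B,\ \ 0\le j<n+|\Psi^+|).$$
The case $j=0$ is the relation among the dimensions. The equality of Casimir eigenvalues within a multiplet does not survive in unequal rank, as (\ref{triple}) shows.

\bigskip
To prove Theorem 1 we first check that $\Theta\in R(B)$. The leading exponent $\bar\rho_F-\rho_B$ of $\Delta$ is integral. So is $\rho_\Psi$, because the reflection in a simple root $\beta$ of $B$ permutes $\Psi^+\setminus\{\beta\}$. Thus $\Delta$ and $A_\Psi$ lie in $\Z[\Lambda]$.

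Up to sign, $\Delta$ does not depend on which member of each pair $\pm\psi$ of nonzero weights of $P$ is used to form it. Given a root $\beta$ of $B$, take a generic real $\xi\in\ker\beta$, and use the weights positive on $\xi$ together with the positive multiples of $\beta$. The reflection $s_\beta$ permutes the former and negates the latter. Therefore
\begin{equation}\label{sign}
s_\beta\Delta=(-1)^{n_\beta}\Delta .
\end{equation}
The same argument shows that $s_\beta A_\Psi=-A_\Psi$ if $\beta\in\Psi$, and $s_\beta A_\Psi=A_\Psi$ otherwise. So $\Theta$ is invariant.

Kostant's theorem \cite{K61} says that $H^*(\fu,V_\lambda)$ is the sum, over $w\in W^L$, of the irreducible $L$-modules of highest weights $w(\lambda+\rho_F)-\rho_F$, each in degree the length of $w$. Since $T$ is central in $L$, taking Euler characteristics gives
\begin{equation}\label{numerator}
A_B\,\Delta\,\ch V_\lambda=N_\lambda:=\sum_{w\in W^L}\sgn(w)\,d_w(\lambda)\,e^{\overline{w(\lambda+\rho_F)}},
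\end{equation}
where $A_B$ is the Weyl denominator of $B$. Multiply by $A_\Psi=\sum_v\sgn(v)e^{v\rho_\Psi}$. The coefficient of $U_\mu$ in any $X\in R(B)$ is the coefficient of $e^{\mu+\rho_B}$ in $A_BX$, so we obtain (\ref{main}).

It remains to count. Each element of $W(B)$ is induced by an element of $W(F)$ that preserves $T$. This element is unique modulo $W(L)$, the pointwise stabilizer of $T$. Hence $W(B)$ acts freely on $W(L)\backslash W(F)$, which we identify with $W^L$. It also permutes the positive systems of $\Psi$, and so acts on the set of vectors $v\rho_\Psi$. The pairs $c$ thus fall into $\m$ free orbits, and $c\mapsto c\bullet\lambda+\rho_B$ is equivariant. An orbit meets $C_\lambda$ once if its image is regular, and not at all otherwise. Finally, the linear maps $\lambda\mapsto\overline{w\lambda}$, $w\in W^L$, are surjective and distinct. So the conditions defining general $\lambda$ fail only on finitely many hyperplanes. This proves Theorem 1.

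\bigskip
For Theorem 2, note that $A_BX$ has exactly $|W(B)|\,\ell(X)$ terms. The maps $\lambda\mapsto\overline{w\lambda}$ being distinct, we can choose $\lambda$ so that the exponents of $N_\lambda$ are as far apart as we please.

If $X=\Theta Y$ with $Y\ne0$, then $A_BX\ch V_\lambda=N_\lambda A_\Psi Y$, which has boundedly many terms. The nonzero element $A_\Psi Y$ is anti-invariant under $W(\Psi)$, so it has at least $|W(\Psi)|$ terms. When the exponents of $N_\lambda$ are far apart, the product has at least $|W^L|\,|W(\Psi)|=\m\,|W(B)|$ terms. Thus $\ell(V_\lambda\otimes X)\ge\m$ for such $\lambda$.

Conversely, suppose that $g=A_BX\ch V_\lambda$ has at most $k$ terms for every $\lambda$. By (\ref{numerator}), $\Delta g=XN_\lambda$. Let $R>0$ bound the norms of the exponents of $\Delta$ and $X$. Choose $\lambda$ so that $z=\overline{\lambda+\rho_F}$ is at distance greater than $(2k+2)R$ from the other exponents of $N_\lambda$. One of the $k+1$ shells
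$$2jR<|x-z|\le(2j+2)R,\qquad 0\le j\le k,$$
contains no exponent of $g$. Let $g'$ be the part of $g$ in the ball $|x-z|\le 2jR$ that it surrounds. Comparing the terms of $\Delta g$ and $XN_\lambda$ within distance $(2j+1)R$ of $z$ gives
$$\Delta g'=d_1(\lambda)\,e^zX.$$
The leading coefficient of $\Delta$ is 1, so $\Delta$ is not a zero divisor modulo any prime. It follows that $d_1(\lambda)$ divides $g'$, and that $X=\Delta Y'$ with $Y'\in\Z[\Lambda]$. By (\ref{sign}), $Y'$ is anti-invariant under $W(\Psi)$. It is therefore an integer combination of Weyl numerators for $\Psi$, and so $Y'=A_\Psi Y$ with $Y\in\Z[\Lambda]$. Now $X=\Theta Y$, and $Y$ is $W(B)$-invariant because $X$ and $\Theta$ are. This proves Theorem 2.

\bigskip
For Theorem 3 we shall solve the problem separately on each isotypic component, by operators of uniformly bounded order, and then take a generic operator. Let $\cU_r$ denote the standard filtration of an enveloping algebra $\cU$.

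For a $B$-module $M$ put $V_\lambda[M]=\Hom_B(M,V_\lambda)$, with the Hilbert--Schmidt inner product. Say that a linear map $V_\lambda[M]\to V_\lambda[M']$ {\it has order $\le r$} if it can be written
$$f\mapsto\sum_k y_k\,f\,a_k,\qquad y_k\in\cU_r(F),\quad a_k\in\Hom(M',M).$$
Replacing $\sum y_k\otimes a_k$ by its $B$-invariant component does not change the map, so we may assume that this tensor is invariant. Orders add under composition and are preserved by taking adjoints. Maps induced by $B$-maps $M'\to M$ have order 0. Given modules $\Sigma^\pm$, we write
$$\cH^\pm_{\lambda\mu}=\Hom_B(U_\mu,V_\lambda\otimes\Sigma^\pm)=V_\lambda[U_\mu\otimes(\Sigma^\pm)^*],$$
$$\mathcal D=\bigl(\cU(F)\otimes\Hom(\Sigma^+,\Sigma^-)\bigr)^B .$$
Each element of $\mathcal D$ induces maps $\cH^+_{\lambda\mu}\to\cH^-_{\lambda\mu}$.

\stmt{Lemma 1.}{Let $G$ be $B$ or $F$, and let $Y$ be a $G$-module. There is an $r$ such that, for every irreducible $G$-module $U$, every $G$-map $Y\to\End U$ lifts to a $G$-map $Y\to\cU_r(G)$.}

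By Burnside's theorem and complete reducibility, the map lifts to $\cU(G)$. By \cite{K63}, $\Hom_G(Y,\cU(G))$ is finitely generated over the center of $\cU(G)$, and the center acts on $U$ by scalars. So a linear combination of the generators is also a lift.

\stmt{Lemma 2.}{Fix $\Sigma^\pm$ and $r$. Suppose that for each $\lambda,\mu$ we are given a map $D_{\lambda\mu}:\cH^+_{\lambda\mu}\to\cH^-_{\lambda\mu}$ of order $\le r$. Then some $D\in\mathcal D$ has, on every $\cH^+_{\lambda\mu}$, rank at least that of $D_{\lambda\mu}$.}

Put $Y=\cU_r(F)\otimes\Hom(\Sigma^+,\Sigma^-)$. On maps $f:U_\mu\to V_\lambda\otimes\Sigma^+$, the operator $D_{\lambda\mu}$ is given by an element of $(Y\otimes\End U_\mu)^B$. By Lemma 1 this lifts to an element $\sum y_k\otimes b_k$ of $(Y\otimes\cU_{r'}(B))^B$, with $r'$ independent of $\lambda$ and $\mu$. Now $fb_k=b_k'f$, where $b_k'\in\cU(F)\otimes\End\Sigma^+$ is the diagonal image of $b_k$. So $D_{\lambda\mu}$ is induced by $\sum y_kb'_k$. This element lies in the finite dimensional space of elements of $\mathcal D$ of degree $\le r+r'$. The elements of that space having smaller rank than $D_{\lambda\mu}$ form a proper algebraic subset. Only countably many $\cH^+_{\lambda\mu}$ are nonzero, and countably many such subsets cannot cover a complex vector space. This proves the lemma.

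\medskip
We now construct the maps $D_{\lambda\mu}$. Let $E$ be the $T$-module with the weights $\bar\rho_F+v\rho_\Psi$, $v\in W(\Psi)$, graded modulo 2 by the sign of $v$. Fix a dominant $\mu\in\Lambda$. For a $B$-module $V$, let $K(V)$ be the subspace of weight $\mu+\rho_B$ in
$$\Hom\bigl({\textstyle\bigwedge}\fu,V\bigr)\otimes E,$$
with its total grading modulo 2. Its Euler characteristic is the coefficient of $e^{\mu+\rho_B}$ in $A_B\Theta\ch V$, that is, the coefficient of $U_\mu$ in $V\otimes\Theta$. The space $K(V_\lambda)$ carries the differential $d$ of $\fu$-cohomology. By Kostant's theorem, the dimensions of its even and odd cohomology are the multiplicities of $U_\mu$ in $\cM_\lambda^+$ and $\cM_\lambda^-$.

Grade cochains also by their degree in $P^+$. As in Hochschild and Serre \cite{HS}, we have $d=d_0+\delta$, where $\delta$ raises this degree and $d_0$ is the differential of $\fn$-cohomology with coefficients in $\Hom(\bigwedge P^+,V_\lambda)\otimes E$. In the decomposition
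$$K(V_\lambda)=\bigoplus_\kappa K(U_\kappa)\otimes V_\lambda[U_\kappa]$$
the map $d_0$ acts on the first factors only.

The matrix entries $V_\lambda[U_\kappa]\to V_\lambda[U_{\kappa'}]$ of $\delta$ have order $\le1$. Indeed, $\delta$ acts on coefficients through elements $y\in\cU_1(F)$. For $u\in U_\kappa$, write $y\otimes u=\sum_j\iota_j(u_j)$ with $B$-maps $\iota_j:U_{\kappa_j}\to\cU_1(F)\otimes U_\kappa$. Then $yf(u)=\sum_j f_j(u_j)$, where $f_j$ is the composite of $\iota_j$, $1\otimes f$ and the action map. Each $f\mapsto f_j$ has order $\le 1$.

Let $J_\kappa=J_\kappa^+\oplus J_\kappa^-$ be the cohomology of $(K(U_\kappa),d_0)$. Choose chain maps $i:J_\kappa\to K(U_\kappa)$ and $p:K(U_\kappa)\to J_\kappa$, and a homotopy $h$, with $pi=1$ and $ip=1+d_0h+hd_0$. We take them to preserve the degree in $P^+$, with $i,p$ even and $h$ odd. Then $h\delta$ is nilpotent, and the homological perturbation lemma (see \cite{Cr}) says that
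$$\partial=\sum_{j=0}^{n-1}p\,\delta\,(h\delta)^j\,i$$
is an odd differential on $\bigoplus_\kappa J_\kappa\otimes V_\lambda[U_\kappa]$ having the same cohomology as $d$. Put $M^\pm=\bigoplus_\kappa (J^\pm_\kappa)^*\otimes U_\kappa$; we show next that this sum is finite. The two halves of $\partial$ are maps $\partial^\pm:V_\lambda[M^\pm]\to V_\lambda[M^\mp]$ of order $\le n$. By finite dimensional Hodge theory, the kernel and cokernel of
\begin{equation}\label{hodge}
\partial^++(\partial^-)^*:V_\lambda[M^+]\to V_\lambda[M^-]
\end{equation}
are the even and odd cohomology.

The $(T+\fn)$-module $(\bigwedge P^+)^*\otimes E$ has a filtration with $N=2^n|W(\Psi)|$ one-dimensional quotients, whose weights $\sigma$ lie in $\Lambda$. By Kostant's theorem for $B$, the weights of $H^*(\fn,U_\kappa)$ are the $w(\kappa+\rho_B)-\rho_B$, $w\in W(B)$, each occurring once. So $\dim J_\kappa$ is at most the number of quotients for which
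$$\mu+2\rho_B-\sigma\in W(B)(\kappa+\rho_B).$$
Each $\sigma$ allows at most one $\kappa$, so $\sum_\kappa\dim J_\kappa\le N$. For this $\kappa$, the difference $\kappa-\mu$ is congruent to $\rho_B-\sigma$ modulo the root lattice. Moreover $|\kappa-\mu|\le|\rho_B-\sigma|$, because $|a-b|\le|wa-b|$ for dominant $a,b$. Hence $J_\kappa=0$ unless $\kappa-\mu$ lies in a finite set $\Omega$ that does not depend on $\mu$.

Write each $\omega\in\Omega$ as $\omega'-\omega''$, where $\omega',\omega''$ are dominant and no simple coroot is nonzero on both. If $\mu+\omega$ is dominant, so is $\mu-\omega''$, and
$$U_{\mu+\omega}\subset U_{\mu-\omega''}\otimes U_{\omega'}\subset U_\mu\otimes U_{\omega''}^*\otimes U_{\omega'} .$$
Choose $\Sigma^\pm$ with $\Sigma^+-\Sigma^-=\Theta$, and with $(\Sigma^+)^*$ containing $N$ copies of $\bigoplus_\omega U_{\omega''}^*\otimes U_{\omega'}$. Then for every $\mu$ there is a module $M'$ with $U_\mu\otimes(\Sigma^+)^*\cong M^+\oplus M'$. The Euler characteristic of $K(U_\kappa)$, computed above, shows that $M^+-M^-=U_\mu\otimes(\Sigma^+-\Sigma^-)^*$ in $R(B)$. Therefore $U_\mu\otimes(\Sigma^-)^*\cong M^-\oplus M'$ as well.

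Let $D_{\lambda\mu}$ be the direct sum of (\ref{hodge}) and the identity of $V_\lambda[M']$. Lemma 2 gives $D\in\mathcal D$ whose kernel on each $V_\lambda\otimes\Sigma^+$ is isomorphic to a submodule of $\cM_\lambda^+$. The kernel minus the cokernel is $V_\lambda\otimes\Theta=\cM^+_\lambda-\cM^-_\lambda$. So $D$ has property (a), although it may not yet be of first order.

For (b) we must be able to connect any vector in the kernel with any vector in the cokernel, without letting the order grow with $\lambda$.

\stmt{Lemma 3.}{There is an $r$, depending only on $B\subset F$, with the following property. For any $\lambda,\kappa$ and any nonzero $f_1,f_2\in V_\lambda[U_\kappa]$, there is a self-adjoint operator of order $\le r$ on $V_\lambda[U_\kappa]$ whose kernel is a line orthogonal to neither $f_1$ nor $f_2$.}

Under the Cartan product $\pi$, the sum $\bigoplus_\lambda V_\lambda$ is the coordinate ring of the base affine space, a finitely generated domain. Its ring $\cA$ of $\fn$-invariants is again finitely generated, by the theorem of Had\v ziev and Grosshans \cite{Gr}. This ring is graded by the pairs $\tau=(\lambda,\kappa)$. Evaluation at a highest weight vector identifies $V_\lambda[U_\kappa]$ with $\cA_\tau$.

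Choose nonzero homogeneous generators $a_1,\dots,a_s$ of $\cA$, and grade $\mathbb C[t_1,\dots,t_s]$ accordingly. The differences of monomials of equal degree span an ideal. It is generated by finitely many such differences, say of degrees $\tau_1,\dots,\tau_k$. As $\cA$ is a domain, there is a point $q$ of its spectrum at which $f_1f_2a_1\cdots a_s$ does not vanish. Let $b_j\in\cA_{\tau_j}$ be the images of the generating differences under $t_i\mapsto a_i/a_i(q)$. A homogeneous element of $\cA$ vanishes at $q$ exactly when it is the image of a homogeneous polynomial whose coefficients sum to zero. Hence
$$\{a\in\cA_\tau:\ a(q)=0\}=\sum_j b_j\,\cA_{\tau-\tau_j}.$$
This hyperplane contains neither $f_1$ nor $f_2$. If $m_j:\cA_{\tau-\tau_j}\to\cA_\tau$ is multiplication by $b_j$, then the kernel of $\sum_j m_jm_j^*$ is the line orthogonal to the hyperplane.

It remains to bound the order of $m_jm_j^*$. Write $\tau_j=(\lambda',\kappa')$ and $\tau-\tau_j=(\lambda'',\kappa'')$, which we may assume dominant. Then $m_j(f)=\pi\circ(b_j\otimes f)\circ\iota$, where $\iota:U_\kappa\to U_{\kappa'}\otimes U_{\kappa''}$ is the Cartan embedding. For a basis $\{u_a\}$ of $U_{\kappa'}$, write $\iota=\sum_a u_a\otimes\iota_a$ and $\pi_a=\pi(b_j(u_a)\otimes\,\cdot\,)$. Then $m_j(f)=\sum_a\pi_af\iota_a$. This expression is $B$-equivariant on all linear maps $f$, so its adjoint restricts to $m_j^*$, and
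$$m_jm_j^*(f)=\sum_{a,b}\pi_a\pi_b^*\,f\,\iota_b^*\iota_a .$$
Each $\pi_a\pi_b^*$ is in the image of the $F$-map $\End V_{\lambda'}\to\End V_\lambda$ given by $x\mapsto\pi(x\otimes1)\pi^*$. By Lemma 1 this image comes from $\cU_r(F)$, with $r$ depending only on $\lambda'$. Only finitely many $\lambda'$ occur, and the lemma follows.

\medskip
Now let $D\in\mathcal D$ have property (a). Hilbert's finiteness theorem, applied to the associated graded spaces, shows that $\mathcal D$ is a finitely generated left module over $\cU(F)^B$. Fix a finite set of generators. Suppose that for some $\lambda,\mu$ the map $D:\cH^+\to\cH^-$ has a nonzero $f$ in its kernel and a nonzero $f'$ orthogonal to its image. (We drop the subscripts $\lambda\mu$.) An orthogonal decomposition of $U_\mu\otimes(\Sigma^-)^*$ into irreducibles decomposes $\cH^-$ into summands $V_\lambda[U_\kappa]$. Choose a summand in which $f'$ has a nonzero component.

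By Burnside's theorem and complete reducibility, $\mathcal D$ induces every linear map $\cH^+\to\cH^-$. The action of $\cU(F)^B$ preserves each summand of $\cH^-$. So one of our generators, say $G$, sends $f$ to a vector with a nonzero component in the chosen summand. Apply Lemma 3 to the components of $Gf$ and $f'$, and extend the resulting operator by the identity on the other summands. We obtain a self-adjoint $Q$ on $\cH^-$, of bounded order, whose kernel is spanned by a vector $e$ with
$$\langle Gf,e\rangle\ne0,\qquad\langle e,f'\rangle\ne0 .$$
Consider
$$D_t=\begin{pmatrix}D&t\\ tG&Q\end{pmatrix}:\ \cH^+\oplus\cH^-\longrightarrow\cH^-\oplus\cH^- .$$
The kernel of $D_0$ is $\ker D\oplus\mathbb Ce$. The coefficient of $t$ sends $(f,0)$ to $(0,Gf)$ and $(0,e)$ to $(e,0)$, and these images are independent in the cokernel of $D_0$. For small $t\neq0$ the rank of $D_t$ therefore exceeds that of $D_0$ by at least 2. Thus $\dim\ker D_t\le\dim\ker D-1$.

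Apply Lemma 2 to the modules $\Sigma^+\oplus\Sigma^-$ and $\Sigma^-\oplus\Sigma^-$, using $D_t$ for such pairs $\lambda,\mu$ and $D\oplus1$ for all others. The new operator again satisfies (a). Its kernel is no larger than before on any component, and is strictly smaller wherever the old kernel and cokernel were both nonzero. If $L=H$, every $d_c(\lambda)$ is 1, so the kernels on the spaces $\cH^+_{\lambda\mu}$ have dimension at most $\m$ to begin with. After $\m$ repetitions we obtain (b).

Finally we lower the degree, by an equivariant form of Higman's linearization trick. Suppose $D\in\mathcal D$ has degree $r\ge2$. Multiplication $\cU_{r-1}(F)\otimes\cU_1(F)\to\cU_r(F)$ has a $B$-equivariant section. Hence $D=D'D''$, where $D''$ is the tautological invariant operator of degree 1 from $\Sigma^+$ to $\Sigma'=\cU_1(F)^*\otimes\Sigma^+$, and $D'$ is an invariant operator of degree $\le r-1$ from $\Sigma'$ to $\Sigma^-$. The operator
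$$\begin{pmatrix}0&D'\\ -D''&1\end{pmatrix}:\ V_\lambda\otimes(\Sigma^+\oplus\Sigma')\to V_\lambda\otimes(\Sigma^-\oplus\Sigma')$$
has degree $\le r-1$, and its kernel and cokernel are isomorphic to those of $D$. Induction on $r$ completes the proof of Theorem 3.

\bigskip
To prove the Proposition, put $g=YA_F$, where $A_F=A_B\Delta$ is the Weyl denominator of $F$. It has $|W(B)|\,\ell(Y\Theta)$ terms. The Newton polytope of $g$ is the Minkowski sum of that of $Y$ and the convex hull of $W(F)\rho_F$. Its normal fan thus refines the fan of Weyl chambers, and it has at least $|W(F)|$ vertices. This is the inequality.

Suppose that equality holds. Then the two fans agree, and the exponents of $g$ are exactly the vertices $\mu_w$, one for each $w\in W(F)$. For each simple root $\alpha_i$ we have
$$\mu_w-\mu_{ws_i}=a_i(w)\,w\alpha_i,\qquad a_i(w)=a_i(ws_i)>0 .$$
For every root $\alpha$, the element $g$ is divisible by $1-e^{-\alpha}$, so its coefficients sum to zero on each coset of $\Z\alpha$. A line contains at most two vertices. Hence each vertex has exactly one partner in the direction $\alpha$; the two differ by an integer multiple of $\alpha$ and have opposite coefficients. (Polygons with such pairings are studied in \cite{GG}.) In particular the $a_i(w)$ are integers, and the coefficient at $\mu_w$ is $k\sgn(w)$ for a fixed integer $k$.

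For $j\ne i$, the points $\mu_{ws_i},\mu_w,\mu_{ws_j},\mu_{ws_js_i}$ are consecutive vertices of a two-dimensional face. The partner in the direction $w\alpha_j$ of a vertex of this face lies in the same face. Let $\phi$ be a linear function with $\phi(w\alpha_j)=0$ and $\phi(w\alpha_i)=1$, so that also $\phi(ws_j\alpha_i)=1$. On the face, $\phi$ is largest along the edge from $\mu_w$ to $\mu_{ws_j}$. At the two neighbouring vertices it is smaller by $a_i(w)$ and by $a_i(ws_j)$. By convexity, the neighbour at which $\phi$ is larger could have no partner if these numbers differed. So $a_i(w)=a_i(ws_j)$.

Thus $a_i(w)=a_i$ does not depend on $w$. Let $\lambda+\rho_F$ be the weight with Dynkin labels $a_i$. Then $\mu_w-w(\lambda+\rho_F)$ is a constant $\chi$, and the Weyl character formula gives $Y=ke^\chi\ch V_\lambda$. Since $Y$ is $W(B)$-invariant, so is $\chi$, and $e^\chi$ is the character of a one-dimensional $B$-module. The converse is the formula of \cite{GKRS}.

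\bigskip
If $B$ is a principal $sl(2)$, with positive root $\beta$, then $n_\beta$ is one less than the number of positive roots of $F$. So $\m=|W(F)|/2$ when $F$ has an odd number of positive roots, and $\m=|W(F)|$ otherwise. For $F=sl(3)$ the weights of $P^+$ are $\beta$ and $2\beta$, so $\Theta=[4]-2[2]$, and (\ref{main}) is (\ref{triple}). Here $\ell(\Theta)=2$ while $\m=3$, so the Proposition does not extend to unequal rank. For $G_2\subset D_4$ the module $P$ is twice the seven-dimensional representation, $\Psi$ is empty, and the multiplets have 16 members.

For $C_{l-1}\subset C_l$, and also for $B_{l-1}\subset D_l$, the usual coordinates give
$$\Theta=\prod_{i=1}^{l-1}\bigl(e^{\epsilon_i}-2+e^{-\epsilon_i}\bigr).$$
Write $\lambda+\rho_F=(x_1,\dots,x_l)$, and let $x^{(j)}$ be the vector obtained from $(x_1,\dots,x_{l-1},|x_l|)$ by deleting the $j$th entry. In the symplectic case $\Psi$ is empty, $W(L)$ has order two, $\m=l$, and
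$$V_\lambda\otimes\Theta=\sum_{j=1}^l(-1)^{l-j}\,x_j\,U_{x^{(j)}-\rho_B}.$$
In the orthogonal case $L=H$, the set $\Psi$ consists of the short roots, and $\m=l\,2^{l-1}$. For $x_l\ne0$,
$$V_\lambda\otimes\Theta=\sum_{j=1}^l\ \sum_{\eta\in\{\pm1\}^{l-1}}(-1)^{l-j}\,\eta_1\cdots\eta_{l-1}\;U_{x^{(j)}+\eta/2-\rho_B},$$
where terms whose highest weight is not dominant are omitted. This is the counterpart of the two-term formula in \cite{GKRS} for $D_l\subset B_l$. By Theorem 2, no formula of this type for $B_{l-1}\subset D_l$ has fewer terms.

\end{document}
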